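# Driving-induced criticality: from a tuned line to a self-organized phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an athermal random-field spin model loaded through a device of stiffness $k$. Simulations have suggested that at weak disorder it is critical only on a line $k_p(r)$ separating snapping from popping. We prove that on any regular lattice a system which snaps under soft driving cannot be made to pop by any stiffness. On random regular graphs we solve the model through the yield point and obtain $k_p(r)$ explicitly. Above this line the system is exactly critical over a whole interval of strain, with avalanche exponent $3/2$ and cutoff $N^{2/3}$ up to logarithms. Neither the disorder nor the stiffness has to be tuned.

---

Slowly driven magnets and solids respond through avalanches, whose sizes often follow a power law. In the random-field Ising model this law belongs to an order-disorder (OD) critical point at disorder $r=r_o$. That point separates a popping regime (POP), with only small avalanches, from a snapping regime (SNAP), with a macroscopic one [1]. In models of pinned fronts, a global restoring force instead holds the system near depinning, and one speaks of self-organized criticality (SOC) [2,3].

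Pérez-Reche, Truskinovsky and Zanzotto [4] linked the two mechanisms through the stiffness $k$ of the loading device (see also [5]). Their simulations of the random snap-spring model (RSSM) on the cubic lattice led to a phase diagram with quenched Edwards-Wilkinson (QEW) criticality on a line $k_p(r)$ ending at the OD point. The system snaps below the line and pops above it, so SOC is only an intermediate asymptotics. In fully connected models the critical states again form a line [6]. On the Bethe lattice soft driving is solved [7], but the passage through the jump at controlled magnetization has, to our knowledge, only been simulated [8]. Rigorous lattice results concern soft driving [9], and rigorous SOC on random graphs is known for the different mechanism of forest fires [10].

In this letter we show that the POP region above $k_p(r)$ does not exist. We first prove this on every regular graph, including the cubic lattice, given that soft driving snaps. We then show on random regular graphs that its place is taken by a self-organized critical phase, which grows out of the OD point.

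We use the reduced form of the RSSM, with the couplings of [4]. Spins $s_i=\pm1$ sit on $N$ sites with $z$ neighbors each, and the local strain is

$$e_i=H+s_i+\sum_{j\sim i}s_j+h_i,\qquad H=\tilde e-km,\qquad m=\frac1N\sum_j s_j. \tag{1}$$

The $h_i$ are independent centered Gaussians of standard deviation $r$. The imposed strain is $\tilde e$, and the field $H$ is $z+1$ times the stress. The stiffness runs from $k=0$ (soft) to $k=z+1$ (hard).

Starting from $s_i=-1$, we increase $\tilde e$ until one spin, the *trigger*, loses stability. Then $\tilde e$ is held fixed while all spins with $s_ie_i<0$ flip together, generation after generation. The size of the avalanche is its number of flips. Below, $\Phi$ is the standard normal distribution function, and constants $c,C>0$ do not depend on $N$.

A down spin with $n$ up neighbors is unstable when

$$h_i+H+2n\ge z+1, \tag{2}$$

and its flip lowers $H$ by $2k/N$. We call *depth* the distance of $H$ below its running maximum. By (1), no spin flips back while the depth stays below 2, so the no-passing argument [1,11] applies. At $k=0$ the up spins form the smallest set closed under (2). For $k>0$ they lie inside this set, taken at the running maximum, and they fill it whenever $H$ reaches a new maximum. Stiffness therefore cuts each soft avalanche into consecutive pieces, the first of which has the same trigger.

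Let $S_{\max}$ be the largest avalanche size. Let $W(S)$ be the fraction of spins that first flip in an avalanche of size at least $S$. Subscripts on $\mathbb P$ and $\mathbb E$ give the stiffness.

**Theorem 1.** *Fix $z$ and $r$. There is $c>0$ such that the following holds on all $z$-regular graphs.*

*(a) If $0<\alpha\le\frac12$ and $S\le c\,[\alpha N/(k\ln N)]^{2/3}$, then*

$$(1-\alpha)\,\mathbb P_0(S_{\max}\ge S)-\frac2N\le \mathbb P_k(S_{\max}\ge S)\le\mathbb P_0(S_{\max}\ge S).$$

*(b) If $\limsup_N\mathbb E_0S_{\max}/N>0$ along a sequence of graphs, then for every fixed $k>0$,*

$$\lim_{S\to\infty}\limsup_N\mathbb E_kW(S)>0 .$$

*Proof.* We compare two laws for one exploration, an idea taken from [12,13]. Consider a trigger before which the depth has not exceeded 1. Call *frozen* the avalanche it would start if $H$ were kept fixed. The frozen avalanche contains the true one. We claim that, given the past,

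$$\mathbb P(\text{true size}\ge S)\ge(1-\alpha)\,\mathbb P(\text{frozen size}\ge S)-N^{-2}, \tag{3}$$

provided $|H|\le C\sqrt{\ln N}$. By the Gaussian tail of the $h_i$, this proviso holds for all triggers except with probability $N^{-2}$.

Given the past, the $h_i$ of the down spins are independent. Each is a Gaussian conditioned to violate (2) at the largest value of $H+2n$ that it has met. Explore the avalanche bond by bond, each time increasing $n$ by one at a down neighbor and testing (2). Stop when the avalanche ends or $S$ spins have been found unstable. There are at most $zS$ tests, and earlier outcomes determine the next site in the same way for both dynamics.

A spin survives a test with probability $[1-\Phi(y)]/[1-\Phi(y')]$. Here $ry=H+2n-z-1$, and $y'$ is the largest earlier value of $y$. The depth stays below $3/2$, so $y-y'\ge1/(2r)$. The logarithms of this probability and of its complement thus have derivatives $O(\sqrt{\ln N})$ in $y$ and $y'$. These two arguments differ by at most $2kS/(rN)$ between the two dynamics.

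Hence each test changes the logarithm of the likelihood ratio $\mathcal L$, true over frozen, by at most $\beta=C(kS/N)\sqrt{\ln N}$. Under the frozen law $\mathcal L$ is a martingale, so the conditional mean of this change is at least $-\beta^2$. The bound on $S$ gives $zS\beta^2\le\alpha^2/(16\ln N)$. Azuma's inequality then yields $\mathcal L\ge e^{-\alpha}$ except with probability $N^{-2}$, which proves (3).

Before the first soft avalanche of size at least $S$, the depth is below 1 and all pieces are smaller than $S$. This gives the upper bound in (a). For the lower bound, sum (3) over the triggers of those soft avalanches that are not preceded by one of size at least $S$.

For (b), let $D$ be the largest depth, capped at 1, and stop the loading when it is reached. Call an avalanche *dominant* if no later trigger has a larger field. The first dominant avalanche starts at the running maximum. Each later one starts no lower than the field at which the previous one ended. The dominant avalanches therefore contain at least $ND/(2k)$ flips.

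Every flip after a dominant trigger belongs to its frozen avalanche. So, apart from those making up the last $S$ flips, dominant avalanches have frozen size at least $S$. Apply (3) with $\alpha=\frac12$. In expectation, avalanches with frozen size at least $S$ and true size below $S$ are at most $3/N$ more numerous than those with true size at least $S$. It follows that

$$\mathbb E_kW(S)\ge\frac{\mathbb E_kD}{4k}-\frac SN .$$

This proves (b) unless $\mathbb E_kD\to0$.

In the remaining case, the pieces of the largest soft avalanche are triggered within a field interval of length $D$. Equality holds in (2) at each trigger, so there are at most $CN(D+o(1))$ pieces. Those smaller than a fixed $S$ contain $o(N)$ flips in expectation. Hence $\mathbb E_kW(S)\ge\mathbb E_0S_{\max}/N-o(1)$. ∎

On the cubic lattice the hypothesis of (b) is the defining property of the range $r<r_o$ in [4], where it rests on simulations. Given that property, a positive fraction of the spins flips in avalanches of diverging size at every stiffness, so the system cannot be in the POP regime.

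Part (a) also constrains an exponent. With $N=L^3$, the OD avalanches of size $L^{d_o}$ are unaffected as long as $k\ll L^{3-3d_o/2}/\ln L$. The scaling hypothesis of [4] places the crossover at $k\sim L^{-\rho_o}$, and therefore requires

$$\rho_o\le\tfrac32d_o-3 .$$

With $d_o=2.78\pm0.05$ the right side is $1.17\pm0.08$. This excludes most of the fitted range $\rho_o=1.3\pm0.3$.

To see what replaces the POP regime, we place the same model on a uniformly random $z$-regular graph with $z\ge4$. Write

$$F_n(H)=\Phi\!\Big(\frac{H+2n-z-1}{r}\Big),\qquad \langle x_n\rangle_j=\sum_{n=0}^j\binom jn(1-p)^{j-n}x_n .$$

At $k=0$, the probability $p$ that a spin flips while a given neighbor is held down solves $G(p,H)=p$, where $G=\langle p^nF_n(H)\rangle_{z-1}$ [7]. This equation defines a curve $H_0(p)$ on $(0,1)$, and $H_0'$ has the sign of $1-\partial_pG$. We need the shape of this curve.

**Lemma.** *Let $\Sigma$ be a sum of $z-1$ independent signs. The equation $\mathbb E[\Sigma\,\mathrm{erf}(\Sigma/\sqrt2r)]=1$ has a unique root $r_o$. For $r>r_o$ we have $H_0'>0$. For $r=r_o$, $H_0'$ vanishes only at $(p,H)=(\frac12,2)$, where $\partial_p^3G<0$. For $r<r_o$, $H_0$ has exactly one local maximum $(p_*,H_*)$, the yield point, and $\partial_p^2G>0$ there.*

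*Proof.* The curve is symmetric under $(p,H)\to(1-p,4-H)$. The expectation in the statement equals $\partial_pG(\frac12,2)$. It decreases strictly in $r$, from $\mathbb E|\Sigma|>1$ to 0.

The coefficients $F_{n+2}-2F_{n+1}+F_n$ of $\partial_p^2G$ change sign at most once, from plus to minus. By Descartes' rule, $\partial_p^2G$ does the same on $(0,1)$, and its zero is simple. Moreover $\partial_p^2G(\frac12,H)$ is a positive multiple of $\psi(H-1)-\psi(H-3)$. Here $\psi$ is the symmetric unimodal density of a sum of $z-3$ signs, a uniform variable on $(-1,1)$, and $h_i$. So $G$ is strictly convex on $(0,\frac12)$ when $H\le2$.

Take a stationary point of $H_0$ with $p<\frac12$. If $\partial_p^2G\le0$ there, then $H>2$. Concavity to the right of $p$ would give $G(\frac12,H)<\frac12$, which is false for $H>2$. Hence every such point is a nondegenerate maximum, and there is at most one.

It exists if $H_0'(\frac12)<0$ and is impossible if $H_0'(\frac12)>0$. At $r_o$, convexity gives $H_0<2$ on $(0,\frac12)$, which also excludes it. ∎

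For non-zero $k$ the field can decrease, and the state remembers the fields at which its spins were last tested. Given a nonincreasing history $\bar H(u)$, $u\le p$, and a current field $H$, set

$$w_0=F_0(\bar H(0)),\qquad w_n=\int_0^p nu^{n-1}F_n(\bar H(u))\,du,\qquad q_n=p^nF_{n+1}(H)-w_n .$$

Define also

$$\begin{aligned}
P&=\langle w_n\rangle_{z-1}, & R&=(z-1)\langle q_n\rangle_{z-2}, & b&=(z-1)\langle p^nF_{n+1}'(H)\rangle_{z-2},\\
f&=\langle w_n\rangle_z, & v&=z\langle q_n\rangle_{z-1}, & a&=(z-1)(z-2)\langle p^n(F_{n+2}-2F_{n+1})+w_n\rangle_{z-3}.
\end{aligned}$$

We shall see that $f$ is the flipped fraction and $R$ is the branching ratio of avalanches. Along a nonincreasing path $H(p)$, differentiation gives

$$P'=R,\qquad f'=v,\qquad R'=a+bH'. \tag{4}$$

For a constant history, $P=G$, $R=\partial_pG$ and $a=\partial_p^2G$. Thus $R=1$ at the yield point, and $R$ stays equal to 1 along the solution of

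$$H'=-\frac ab,\qquad w_n'=np^{n-1}F_n(H),\qquad H(p_*)=H_*,\quad w_n(p_*)=p_*^nF_n(H_*). \tag{5}$$

We mark this solution by $^\circ$ and put $H^\circ=H_*$ for $p\le p_*$. Beyond $p_*$ we have $P^\circ=p$, and the imposed strain grows at the rate $2v(k-\kappa)$. Here

$$\kappa=\frac{a}{2bv},\qquad\text{and we set}\qquad k_p(r)=\kappa(p_*)>0 . \tag{6}$$

For $k>k_p$, let $p_k$ be the supremum of the $p<1$ up to which $0<\kappa<k$ and $H^\circ>H_*-2$. Put $\delta=(\ln N/N)^{1/3}$.

**Theorem 2.** *Fix $z\ge4$, $r$ and $k$. With probability tending to one as $N\to\infty$, the following hold.*

*(a) If $r>r_o$, all avalanches in a bounded range of $H$ have size $O(\ln N)$. For $r=r_o$ the same is true away from $H=2$.*

*(b) If $r<r_o$ and $k<k_p(r)$, an avalanche of size at least $cN$ occurs at the yield point.*

*(c) Let $r<r_o$ and $k>k_p(r)$, and fix $p_\dagger\in(p_*,p_k)$. Over the strains corresponding to $[p_*,p_\dagger]$, the pair $(m,H)$ stays within $O(\delta)$ of the curve $(2f^\circ-1,H^\circ)$. No avalanche there exceeds $CN^{2/3}(\ln N)^{1/3}$. In any fixed subinterval, the number of avalanches of size at least $S$ is*

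$$(1+o(1))\,Z\,S^{-1/2}\qquad\text{for each choice of}\quad 1\ll S\ll (N/\ln N)^{2/3},$$

*where the random amplitude $Z\ge c/\delta$ does not depend on $S$.*

*(d) As $t=r_o-r\downarrow0$, $k_p\simeq\mathrm{const}\cdot t^{1/2}$. For small $t$ and every $k\in(k_p,z+1]$, the endpoint $p_k$ is independent of $k$, and every avalanche on the whole loading path has size $o(N)$. The critical interval covers asymptotically one third of the soft jump of $m$.*

*Proof.* We generate the graph by pairing $zN$ half-edges at random. The result is simple with probability bounded away from zero, and is then uniform [14]. Following [15], we give each half-edge an independent uniform clock in $(0,1)$ and reveal the pairing together with the dynamics.

A spin is *marked* once it is found unstable. A first-in first-out queue of length $A$ holds the unpaired half-edges of marked spins. In one *step*, the head of the queue is paired with the other unpaired half-edge of smallest clock, and the time $p$ advances to that clock. If the partner's site is unmarked, it is tested against (2). When the half-edges of a generation are used up, the newly marked spins flip and $H$ drops. When the queue is empty, $H$ is raised at fixed $p$ up to the next trigger. This is exactly the synchronous dynamics as long as the depth is below 2, which holds in all the estimates that follow.

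Let $n_i(p)$ count the clocks of site $i$ up to $p$, and let $\bar H(u)$ be the largest field since time $u$. An extra up neighbor is worth more than the depth. So $i$ is marked exactly when (2) holds with $n=n_i(p)$ and with $H$ replaced by $\bar H$ at the latest of these clocks (at time 0 if there is none). Moreover,

$$A=\#\{\text{unpaired half-edges}\}-\sum_{i\ \rm unmarked}\big(z-n_i(p)\big). \tag{7}$$

We keep $p$ bounded away from 1. In the time $-\ln(1-p)$, steps are separated by independent exponential times with rates $zN-1,zN-3,\dots$. The first term of (7) therefore follows $zN(1-p)^2$. By Bernstein's inequality, its increment over a window of length $\Delta$ has error at most

$$C\big(\sqrt{N\Delta\ln N}+\ln N\big). \tag{8}$$

The same bound holds for a sum of bounded independent site variables, each nonzero with probability $O(\Delta)$. The sums used below depend on a few real parameters, and rounding these to multiples of $1/N$ changes a sum by $O(\ln N)$. We may thus assume all these bounds simultaneously.

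Two consequences follow. First, monotone histories can be bracketed by a finite family of step functions. With $P$ and $f$ computed from the actual $\bar H$, this gives

$$A=zN(1-p)(P-p)+o(N),\qquad \#\{\text{marked}\}=Nf+o(N). \tag{9}$$

Second, replace $\bar H$ in (7) by a constant $H$, and call the result $A_H$. Then

$$A_H(p)=zN(1-p)\,[G(p,H)-p]+O(\sqrt{N\ln N}). \tag{10}$$

If $H$ is the running maximum, then $0\le A\le A_H$, with $A=A_H$ when the field is at that maximum. Hence $p$ cannot pass a point where $A_H<0$. In particular, soft avalanches have size $o(N)$ wherever the smallest root of $G=p$ is continuous in $H$.

*Part (a).* A soft avalanche starts within $o(1)$ of the root of $G=p$, where $\partial_pG\le1-c$. Over a short window, $A_H$ therefore changes by at most $-cN\Delta$ plus the error (8). So the avalanche ends within $O(\ln N)$ steps. The avalanches at $k>0$ are its pieces.

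From now on $r<r_o$. Put $\varepsilon=N^{-1/2}\ln N$, and let $p_0$ be the time at which $H$ first reaches $H_*-\varepsilon$. By (10) and the Lemma, $p_*-C\sqrt\varepsilon\le p_0\le p_*$. Also by (10),

$$H<H_*+\varepsilon\quad\text{on any initial time interval where } G(p,H_*)\ge p, \tag{11}$$

since otherwise the field would be raised to $H_*+\varepsilon$ with a nonempty queue. Such an interval extends beyond $p_*$. In case (c) it contains $[0,p_\dagger]$, because $G(p,H_*)\ge P^\circ=p$ after $p_*$.

*Part (b).* By (11), the flipped fraction is at most $f_0(p)+o(1)$, where $f_0=\langle p^nF_n(H_*)\rangle_z$. At time $p_0$ it equals $f_0(p_*)+o(1)$. Since $\tilde e$ never decreases,

$$H(p)\ge H_*-2k\,[f_0(p)-f_0(p_*)]-o(1).$$

Use the right side as a lower bound for the history in (9). By (4), for small fixed $x>0$,

$$P-p\ge bv\,(k_p-k)\,x^2-Cx^3-o(1)\qquad\text{at } p=p_*+x .$$

The queue is thus nonempty on a fixed time interval, which may begin arbitrarily close to $p_*$. All steps of this interval belong to one avalanche, whose size is at least $cN$.

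*Part (c), the loading curve.* We work slightly beyond $p_\dagger$, so as to cover the last avalanche. Put $\delta_p=K\delta e^{\Lambda(p-p_*)}$. We show that, from time $p_0$ on,

$$|H-H^\circ(p)|\le M\delta_p,\qquad A\le N\delta^{3/2}. \tag{12}$$

The constants $M$, $\Lambda$, $K$ will be chosen large, in that order. We argue up to the first violation of (12).

Until then, $|\bar H(u)-H^\circ(u)|\le M\delta_u$ for $u\ge p_0$. This follows from (11) and from the fact that $H^\circ+M\delta_p$ decreases after $p_*$. For $u<p_0$ the difference is at most $\varepsilon$.

All these fields lie in one half-open interval $I$ of length 2. Each site has a unique integer $\theta_i$ for which $\xi_i=z+1-h_i-2\theta_i$ lies in $I$. Call the site *pending* while $n_i(p)=\theta_i$, and let $T_i$ be the time at which it becomes pending. Only pending sites can be marked differently under $\bar H$ and under $H^\circ$. Therefore $A=A^\circ+Y$, where $A^\circ$ is (7) evaluated with $H^\circ$ and

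$$Y=\sum_{i\ \rm pending}(z-\theta_i)\Big[\mathbf 1\{\xi_i\le\bar H(T_i)\}-\mathbf 1\{\xi_i\le H^\circ(T_i)\}\Big].$$

Up to the error (8), the increments of $A^\circ$ are those of $zN(1-p)(P^\circ-p)$. This function decreases on $[p_0,p_*]$ and vanishes afterwards.

Consider a window $(p_1,p]$ of length $\Delta$. Sites that cease to be pending in it change $Y$ by at most $CN\Delta\,(M\delta_p/\Lambda+o(\delta))$, plus the error (8). This bound comes from integrating the above estimates of $|\bar H-H^\circ|$ over $T_i$. Hence, for any prescribed $\gamma>0$, large $\Lambda$ and $K$ give

$$A(p)-A(p_1)=B+Q-E+\mathrm{err},\qquad|\mathrm{err}|\le\gamma N\delta_p(\Delta+\delta_p). \tag{13}$$

The three main terms are as follows.

- $E\ge0$ comes from $A^\circ$, and vanishes if $p_1\ge p_*$.
- $Q\ge0$ comes from older pending sites reached by a rise of the field. It vanishes if $H$ never exceeds its value at the start of the window.
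- $B$ comes from sites that become pending in the window and are still pending at $p$.

For the last group, the pair $(T_i,\xi_i-H^\circ(T_i))$ has a density bounded above and below. A subwindow of length $\Delta'$ on which $\bar H-H^\circ$ is replaced by a constant $y$ thus contributes an amount with the sign of $y$ and modulus between $cN\Delta'|y|$ and $CN\Delta'|y|$. The fluctuations are absorbed in err. These two constants do not depend on $M$, $\Lambda$, $K$ or $\gamma$.

We draw three conclusions from (13).

(i) *When the queue is empty, $H<H^\circ+\delta_p$.* Suppose not. By (11), $p-p_*\ge c\delta_p$. On the preceding window of length $c\delta_p$ we have $\bar H-H^\circ\ge\delta_p/2$. Then $B\ge c'N\delta_p^2$ and $E=0$. For small $\gamma$, (13) gives $A(p)>0$, a contradiction.

(ii) *An avalanche starting at $p_1$ lasts at most $C_1\delta_{p_1}$ and keeps $A\le C_1N\delta_{p_1}^2$.* The number of marked spins obeys the analogue of (13) with unit weights. In a time $x$ it therefore grows by $N\int v^\circ dp+O(N\delta(x+\delta))$. Spins that are marked but not yet flipped are no more numerous than the queue at the start of the current generation, so they number $O(N\delta^{3/2})$.

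Thus $H$ falls at the rate $2kv^\circ$, whereas $H^\circ$ falls at the rate $2\kappa v^\circ$ (or 0, before $p_*$). With $\lambda=\min(k-\kappa)v^\circ>0$, conclusion (i) gives

$$H-H^\circ\le\delta_{p_1}-\lambda x+O(\delta^{3/2}).$$

This is at most $2\delta_{p_1}$ throughout, and at most $-\delta_{p_1}$ once $x\ge3\delta_{p_1}/\lambda$. During an avalanche $Q=0$ and $\bar H=H$ on the window. For $x=O(\delta)$, (13) then yields

$$0\le A\le z+CN\delta_{p_1}^2/\lambda-cN\delta_{p_1}\big(x-3\delta_{p_1}/\lambda\big)_++2\gamma N\delta_{p_1}(x+\delta_{p_1}).$$

For small $\gamma$ both claims follow, with $C_1$ independent of $M$, $\Lambda$ and $K$.

(iii) *For a large constant $M_0$, $H>H^\circ-2M_0\delta_p$.* Suppose this fails at time $p$, and put $\ell=H^\circ(p)-M_0\delta_p$. Start the window at the last moment when $H\ge\ell$. Then $Q=0$, and $\bar H-H^\circ\le-M_0\delta_p$ on the window.

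The further drop of $H$ requires at least $NM_0\delta_p/(2k)$ flips. Apart from $O(N\delta^2)$ spins already marked, each of these flips needs a step in the window. So $\Delta\ge cM_0\delta_p$. By (ii) and (13),

$$A(p)\le C_1N\delta_p^2-cN\Delta M_0\delta_p+\gamma N\delta_p(\Delta+\delta_p).$$

This is negative for large $M_0$, chosen independently of $M$, $\Lambda$ and $K$, which is a contradiction.

Take $M=2M_0+3$. Then (i)–(iii) improve both bounds in (12) strictly. The field rises continuously and drops by $o(\delta)$ per generation, so (12) is never violated. It follows that $m=2f^\circ-1+O(\delta)$, and (ii) bounds every avalanche by $CN\delta$.

*Part (c), the power law.* Consider the unmarked sites with $n$ up neighbors that one more neighbor would destabilize. By (12) they number $N\binom zn(1-p)^{z-n}q_n^\circ+O(N\delta)$. The partner in a step is uniform among the unpaired half-edges. Given the past, a step therefore marks a spin and adds $z-1-n$ half-edges with probability $\mu_n+O(\delta)$, where

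$$\mu_n=\binom{z-1}{n}(1-p)^{z-2-n}q_n^\circ,\qquad\sum_{n=0}^{z-1}(z-1-n)\,\mu_n=R^\circ=1 .$$

A step joins two queued half-edges with probability $O(A/N)$. All the $\mu_n$, and $1-\sum\mu_n$, are bounded below. Should these estimates fail at some step, we continue with the probabilities $\mu_n$. This alters the process only on an event of vanishing probability.

Under the reference law $\mu$, taken at the starting time of the avalanche, the marked spins form a critical Galton–Watson tree with bounded offspring. Let the trigger have $j\ge1$ unpaired half-edges. The Otter–Dwass formula [16] and the local limit theorem give

$$\pi_{\rm ref}=\mathbb P_{\rm ref}(\text{size}\ge S)\simeq j\,\chi(p)\,S^{-1/2},$$

uniformly in $p$, with $\chi$ positive and continuous.

Stop the avalanche when it reaches size $S\ll\delta^{-2}$. This takes at most $zS$ steps, during which $p$ moves by $o(\delta)$. Under the reference law the mean number of steps is $O(\sqrt S)$, and $A$ is a martingale. Each step adds $O(\delta^2+A/N)$ to the relative entropy of the reference law with respect to the true law. The total is

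$$O\big(\delta^2\sqrt S+S/N\big)=O\big(\delta^2\sqrt S\big).$$

As in [13], this entropy bounds $(\sqrt{\pi_{\rm true}}-\sqrt{\pi_{\rm ref}})^2$. Hence $\pi_{\rm true}/\pi_{\rm ref}=1+O(\delta\sqrt S)\to1$.

Let $Z$ be the sum of $j\chi(p)$ over the triggers in the subinterval. By (ii), at least $c/\delta$ of them have $j\ge1$, so $ZS^{-1/2}\to\infty$. The number of avalanches of size at least $S$, minus the sum of their conditional probabilities, is a martingale whose predictable variance is at most that sum. The number is therefore $(1+o(1))ZS^{-1/2}$.

*Part (d).* Put $y=p-\frac12$. By the Lemma and the symmetry, to leading order near the OD point,

$$G-p=g_1(H-2)+g_2ty-g_3y^3,\qquad g_1,g_2,g_3>0 .$$

The yield point is at $y_*\simeq-(g_2t/3g_3)^{1/2}$, and the soft jump ends at $y\simeq2|y_*|$. Since $a(p_*)\simeq6g_3|y_*|$,

$$k_p\simeq\frac{(3g_2g_3t)^{1/2}}{b_ov_o},$$

where $b_o$ and $v_o$ are the values at the OD point.

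Along (5), $w_n-p^nF_n(H)$ starts at zero and has derivative $O(a)$. Hence $a'\simeq\partial_p^3G\simeq-6g_3$, and both $a$ and $\kappa$ decrease to zero at $p_k\simeq p_*+|y_*|$. This is one third of the soft jump in $p$. It is also one third in $m$, because $v\simeq v_o$.

It remains to exclude later macroscopic avalanches. Those outside the soft jump have size $o(N)$ by (10), and part (c) covers $y\le y_*/2$. In the rest of the jump, $H$ and $\bar H$ lie within $Ck\sqrt t$ of $H_*$, since only $CN\sqrt t$ spins take part. Thus $a\le0.6\,a(p_*)+Ck\sqrt t$, and $\kappa\le2k/3$ for small $t$.

Let an avalanche start there at time $p_1$. At that moment $\bar H\ge H$. Applying (9) at $p_1-x$ and at $p_1$ gives $Rx-Cx^2\le x+o(1)$ for every small fixed $x$. So $R\le1+o(1)$ at the start.

At a time $x$ after the start, (4) and (9) give $A\le N(Cx^2+o(1))$. The flips then lag behind the marks by at most this amount, and $H$ has dropped by $2kvx+O(x^2)+o(1)$. Using (4) once more,

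$$P-p\le-bv\,(k-\kappa)\,x^2+Cx^3+o(1).$$

This is negative for every small fixed $x$, so the avalanche has size $o(N)$. ∎

Table I summarizes the regimes.

**Table I.** The RSSM on random regular graphs. The exponent $\tau$ is defined by the size density $S^{-\tau}$.

| Parameters | Regime | Largest avalanche |
|---|---|---|
| $r>r_o$, any $k$ | POP | $O(\ln N)$ at bounded $H$ |
| $r=r_o$ | OD, critical only at $H=2$ | $o(N)$ |
| $r<r_o$, $k<k_p(r)$ | SNAP at the yield point | of order $N$ |
| $r<r_o$, $k>k_p(r)$ | SOC on a strain interval, $\tau=3/2$ | $N^{2/3+o(1)}$ on that interval |

The phase diagram keeps the line $k_p(r)$ of [4], ending at the OD point, but the line now bounds a critical phase. The mechanism can be read from (4). The progress of the transformation raises the branching ratio at the rate $a$, while the stress drop within an avalanche lowers it at the rate $2kbv$. When the second rate wins, every avalanche stops itself, and reloading restores $R=1$.

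The resulting softening curve (5) does not depend on $k$. It differs from the unstable branch of $H_0$, with which the energies in [8] were compared. It leaves the yield point with nonzero slope, and near $r_o$ its total stress drop is of order $t$, against $t^{3/2}$ for that branch.

The exponent $2/3$ is familiar from scaling arguments for domain walls with long-range interactions [3]. Theorem 1 makes it a lower bound for the largest avalanche on every regular graph that snaps, and Theorem 2 shows that it is attained in the critical phase.

Two questions remain open. Away from $r_o$, we have not followed the loading path beyond $p_k$. On the cubic lattice, Theorem 1 removes the POP region, but it does not give the QEW exponents, of which $\tau=3/2$ is the mean-field value.
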